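\documentclass[11pt]{amsproc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\eps{\varepsilon}
\newcommand\MM{\mathcal M}
\newcommand\FF{\mathcal F}
\newcommand\ZZ{\mathbf Z}
\usepackage{hyperref}
\title[Counting invariant vectors]{Counting Invariant Vectors and Eigenvectors in Representations of Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find, up to an absolute constant factor, the dimension of each eigenspace of a permutation in an irreducible representation of the symmetric group, in any characteristic.
The answer comes from counting the cycles of the permutation on tuples, with a correction for $3$-cycles and $5$-cycles in characteristic two.
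In large degree we also list the cases with no non-zero invariant vector.
\end{abstract}

\maketitle
\section{Introduction}
Let $F$ be an algebraically closed field of characteristic $p\geq 0$.
Write $D^\lambda$ for the irreducible $FS_n$-module labelled by a $p$-regular partition $\lambda$; for $p=0$ it is the Specht module $S^\lambda$.
Throughout, $w\in S_n$ is a permutation of order $m$, and $\theta\in F$ satisfies $\theta^m=1$.
For an $FS_n$-module $V$, put
$$V(w,\theta)=\{v\in V: wv=\theta v\},\qquad V^w=V(w,1).$$

Let $T_k$ be the permutation module on ordered $k$-tuples of distinct points of $[n]=\{1,\dotsc,n\}$.
By Young's rule, $D^\lambda$ is a composition factor of $T_k$ exactly when $k$ is at least $d(D^\lambda):=n-\lambda_1$.
The \emph{level} of an irreducible module $V$ is $k=\min(d(V),d(V\otimes\sgn))$.
Set $T=T_k$ if $k=d(V)$, and $T=T_k\otimes\sgn$ otherwise.

If $p\neq2$, let $U$ be the trivial group, so that its fixed space $V^U$ is all of $V$.
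If $p=2$, let $U$ be generated by those powers $w^i$ which are $3$-cycles or $5$-cycles and for which $\theta^i=1$.
Thus $U=U(w,\theta)$ moves at most eight points.

\begin{main}
There is an absolute constant $K$ such that, for every $F$, every $n$, every irreducible $FS_n$-module $V$, every $w\in S_n$ and every eigenvalue $\theta$ of $w$ on $V$,
$$\frac1K\cdot\frac{\dim T(w,\theta)}{\dim T}\ \leq\ \frac{\dim V(w,\theta)}{\dim V^U}\ \leq\ K\cdot\frac{\dim T(w,\theta)}{\dim T}.$$
\end{main}

The outer terms can be read off from the cycle type of $w$.
For $A\subset[n]$, let $m_A$ be the least common multiple of the lengths of the cycles of $w$ that meet $A$. Then
\begin{equation}
\label{eq:tuples}
\frac{\dim T_k(w,\theta)}{\dim T_k}=\binom nk^{-1}\sum_{|A|=k,\ \theta^{m_A}=1}\frac1{m_A},
\end{equation}
and twisting by $\sgn$ replaces $\theta$ by $\sgn(w)\theta$.

For $p=0$, Amrutha, Prasad and Velmurugan~\cite{APV} found all pairs with $V^w=0$: there are four infinite families and five further pairs.
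Staroletov~\cite{Sta} then determined all the eigenvalues that occur, special cases having been treated in \cite{Sw,YS,Vel}.
Our concern is with their multiplicities.
Stembridge~\cite{Ste} expressed these as numbers of standard tableaux satisfying a congruence.
When $w$ is an $n$-cycle, Swanson~\cite{Sw} showed that they are close to $\dim V/n$ unless $\dim V$ is small.
To the best of our knowledge, a two-sided estimate valid for all pairs is new even for $p=0$.
It gives the following quantitative form of the theorem of \cite{APV}.

\begin{theorem}
Let $p=0$. There is an absolute constant $c>0$ such that, for every pair $(\lambda,w)$ outside the list of \cite{APV},
$$\dim (S^\lambda)^w\geq c\,\frac{n-\lambda_1'}{n}\cdot\frac{\dim S^\lambda}{m}.$$
For even $w$ the factor $(n-\lambda'_1)/n$ can be omitted.
For every $\lambda$, a transposition attains the displayed bound up to an absolute constant.
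\end{theorem}
\begin{proof}
If $T=T_k$ or $w$ is even, \eqref{eq:tuples} gives $\dim T^w/\dim T\geq 1/m$.
Otherwise $k=n-\lambda_1'$, and a proportion at least $k/n$ of the sets $A$ meet an even cycle, so the ratio is at least $k/(nm)$.
In the second case a transposition gives a ratio of at most $k/n$.
Finally, $T=T_k$ forces $n-\lambda_1'\geq(n-1)/2$, and then the last assertion is clear.
\end{proof}

In positive characteristic much less is known, even about the existence of invariant vectors; see Zalesski's survey~\cite{Z} and the introduction of \cite{PSV}.
Our estimates settle existence for large $n$.
A permutation has a non-zero invariant vector exactly when its $p$-regular part does, so it is enough to consider $p$-regular permutations.
Put
$$\beta_n=(\lceil (n+1)/2\rceil,\lfloor (n-1)/2\rfloor),\qquad \gamma_n=(\beta_{n-1},1).$$
For $p=2$ these label the basic and second basic spin modules.

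\begin{theorem}
\label{theorem:zero}
There is an absolute constant $n_0$ with the following property.
Let $n\geq n_0$, let $V$ be irreducible, and let $w$ be $p$-regular of cycle type $\mu$.
Then $V^w=0$ precisely in these cases:
\begin{enumerate}
\item $p\neq2$, $V=\sgn$, and $w$ is odd;
\item $V=D^{(n-1,1)}$, and either $\mu=(n)$, or $p\mid n$ and $\mu$ has two parts;
\item $p\neq 2$, $V=D^{(n-1,1)}\otimes\sgn$, $w$ is even, and $\mu$ is as in (2);
\item $p\neq2$, $V=D^{(n-2,2)}\otimes\sgn$, and either $\mu=(n-2,2)$ with $n$ odd, or $p\mid n-2$ and $\mu$ consists of a part $2$ and two odd parts;
\item $n$ is odd, $p\mid n$, $V=D^{(n-2,1,1)}\otimes\sgn$, and $\mu$ is $(n-2,2)$ or $(n-4,4)$;
\item $p=2$, $V=D^{\beta_n}$, and $\langle w\rangle$ contains a $3$-cycle or a $5$-cycle;
\item $p=2$, $V=D^{\gamma_n}$, and $\langle w\rangle$ contains a $3$-cycle and a $5$-cycle.
\end{enumerate}
\end{theorem}

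Thus for $p=2$ and $n\geq n_0$, exactly three irreducible modules fail to be unisingular in the sense of \cite{Z}.
Cases (6) and (7) correspond to the exceptions found by Prasad, Velmurugan and Staroletov~\cite{PSV} among complex spin representations.
The role of $3$-cycles in (6) goes back to Wales~\cite{W}.
We do not compute $K$ or $n_0$, and for $p>0$ we do not list the sporadic exceptions below $n_0$.

The proof also yields asymptotic equalities.
We write $1\pm\eta$ for a number in $[1-\eta,1+\eta]$.

\begin{theorem}
\label{theorem:asymptotic}
Let $\eta>0$. The following hold uniformly in $F$, $n$, $w$, $\theta$ and the irreducible module $V$, whose level is $k$.
\begin{enumerate}
\item There are $\eps>0$ and $s$ such that, if $k\leq\eps n$ and $\dim T(w,\theta)\geq s$, then
$$\frac{\dim V(w,\theta)}{\dim V}=(1\pm\eta)\frac{\dim T(w,\theta)}{\dim T}.$$
\item For each $\eps>0$ there is $s$ such that, if $k\geq\eps n$ and $w$ is $p$-regular, then for some $a\mid m$ the power $w^a$ moves at most $s$ points, and
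$$\dim V(w,\theta)=\frac{1\pm\eta}a\dim V(w^a,\theta^a).$$
\end{enumerate}
\end{theorem}

For $w=1$ and fixed $k$, the estimate behind (1) is James's asymptotic formula for $\dim D^\lambda$~\cite{J83}.
For $p=0$, the idea behind (2) is familiar from Roichman's character bound~\cite{R}.

When the level is small, we compare $V$ with an induced module by means of chessboard complexes.
When it is large, we show that $w$ permutes the isotypic components of a suitable subalgebra of $FS_n$ almost freely.

\section{Proof of the Main Theorem}
All modules are finite dimensional, and no constant depends on $F$.
Write $h(X)=\dim X(w,\theta)$.
This is also the dimension of the cokernel of $w-\theta$, so $h$ does not increase on passing to a submodule or a quotient.
It is subadditive on exact sequences, and additive on short exact sequences when $w$ is $p$-regular.

Let $r=2$ if $p\neq2$, and $r=3$ if $p=2$.
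An \emph{edge} is an $r$-subset of $[n]$, and a \emph{matching} is a set of disjoint edges.
For an $r$-cycle $\tau$ with support $E$, and $\xi\in F$ with $\xi^r=1$, define idempotents
$$e(\tau,\xi)=\frac1r\sum_{i=0}^{r-1}\xi^{-i}\tau^i,\qquad f_E=1-e(\tau,1).$$
Then $f_EX=(\tau-1)X$ for every module $X$.
For a matching $\MM$ put $f_\MM=\prod_{E\in\MM}f_E$.
Let $I_j$ be the two-sided ideal generated by the $f_\MM$ with $|\MM|=j$.
We have $I_j^2=I_j$ and $I_jX=\sum_{|\MM|=j}f_\MM X$.
Disjoint transpositions and $3$-cycles are used in a similar way to measure the size of a module in \cite{KMT}.

\subsection*{Modules of small level}
Let $\FF$ be the family of sets $A\subset[n]$ with $\theta^{m_A}=1$.
It is closed under taking supersets.
Let $\FF_l$ consist of its members of size $l$, let $o_l$ be the number of orbits of $\langle w\rangle$ on $\FF_l$, and put
$$t_l=\sum_{A\in\FF_l}\frac1{m_A}=\frac{h(T_l)}{l!},\qquad R_k=\sum_{i=1}^k4^io_{k-i}.$$
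Call the orbit of $A$ \emph{full} if it has length $m_A$.
A full orbit contributes $1$ to $t_l$, and any other orbit contributes less.

Suppose the orbit of $A$ is not full.
Then $A$ is stable under a subgroup $H$ of $\langle w\rangle/\langle w^{m_A}\rangle$ of prime order $q$, which acts non-trivially on $A$.
Deleting $q-1$ points from one non-trivial $H$-orbit gives a set $A'$ with $m_{A'}=m_A$.
From $A'$ and $|A|$ we recover $q$, then $H$, and then $A=HA'$. Hence
\begin{equation}
\label{eq:full}
\#\{\text{orbits in $\FF_l$ that are not full}\}\leq\sum_{i=1}^lo_{l-i}.
\end{equation}

Suppose next that $X=\bigoplus_{|A|=l}X_A$, where $gX_A=X_{gA}$ for $g\in S_n$, and the pointwise stabilizer of $A$ acts trivially on $X_A$.
An orbit outside $\FF_l$ contributes nothing to $h(X)$.
An orbit in $\FF_l$ contributes at most $\dim X_A$, with equality if it is full. In particular,
\begin{equation}
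\label{eq:induced}
h(X)\leq o_l\dim X_A.
\end{equation}

\begin{lemma}
\label{lemma:chess}
Let $1\leq k\leq n/3$, let $W$ be an $FS_k$-module, and let $M=\Ind_{S_k\times S_{n-k}}^{S_n}(W\boxtimes 1)$.
Then $h(M/I_kM)\leq R_k\dim W$.
\end{lemma}
\begin{proof}
The chessboard complex on $[k]\times\Omega$ has as its faces the injections from subsets of $[k]$ to $\Omega$.
Let $C_l(k,\Omega)$ be the space of oriented chains on faces with $l$ vertices.
If $|\Omega|\geq2k-1$, the complex is $(k-2)$-connected~\cite{BLVZ}, so
$$0\to Z(k,\Omega)\to C_k(k,\Omega)\to\dotsb\to C_0(k,\Omega)\to0$$
is exact, where $Z(k,\Omega)$ is the space of top cycles.

We claim that for $|\Omega|\geq3k$, the space $Z(k,\Omega)$ is spanned by the elements
\begin{equation}
\label{eq:cube}
(a_1-b_1)\otimes\dotsb\otimes(a_k-b_k)
\end{equation}
with $2k$ distinct entries.
We use a dimension shift of the kind employed for FI-modules~\cite{CE}.
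For $0\leq l<k$, let $J^l_q=\bigoplus_{|Y|=q}C_l(k-1,\Omega\setminus Y)$.
The simplicial differential in $Y$ makes $J^l$ a direct sum of augmented chain complexes of simplices, so $J^l$ is exact.
Let $L^l$ be the kernel of the boundary map $J^l\to J^{l-1}$, with $L^0=J^0$.
For $1\leq l<k$, the sequence $0\to L^l\to J^l\to L^{l-1}\to0$ is exact in degrees $q\leq k+1$. Therefore
$$H_1(L^{k-1})\cong H_2(L^{k-2})\cong\dotsb\cong H_k(L^0)=0.$$
Now $\sum_a a\otimes z_a$ lies in $Z(k,\Omega)$ exactly when $(z_a)$ is a $1$-cycle of $L^{k-1}$.
It is then a boundary, that is, a sum of terms $(a-b)\otimes z$ with $z\in Z(k-1,\Omega\setminus\{a,b\})$.
The claim follows by induction on $k$.

Take $\Omega=[n]$ and write $C_l=C_l(k,\Omega)$.
Let $B_l$ be the kernel of the boundary map on $C_l$, with $B_0=C_0$ and $B_{-1}=0$.
Put $W'=W\otimes\sgn$, so that $M\cong C_k\otimes_{FS_k}W'$.
Each element \eqref{eq:cube} is fixed by some $f_\MM$ with $|\MM|=k$.
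Hence $M/I_kM$ is a quotient of $B_{k-1}\otimes_{FS_k}W'$.
Taking $\Tor$ over $FS_k$, we have exact sequences
$$\Tor_i(B_{k-i-1},W')\to\Tor_{i-1}(B_{k-i},W')\to\Tor_{i-1}(C_{k-i},W')$$
for $1\leq i\leq k$. They give
$$h(M/I_kM)\leq\sum_{i=1}^kh(\Tor_{i-1}(C_{k-i},W')).$$

Decompose $C_{k-i}$ according to the image $A$ of the injection.
As an $S_k$-module, each summand is induced from the trivial module of $S_i$.
By Shapiro's lemma, \eqref{eq:induced} applies to the $i$th term with $X_A\cong H_{i-1}(S_i,W')$.
De Concini and Salvetti~\cite{DS} constructed a free resolution of the trivial $S_i$-module whose generators in degree $q$ are the descending chains of sets of simple reflections with total size $q$.
These correspond to multisets of size $q$ on $i-1$ elements, and for $q=i-1$ there are at most $4^i$ of them.
So $\dim X_A\leq4^i\dim W$.
\end{proof}

\begin{lemma}
\label{lemma:compare}
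Let $D=D^{(n-k,\nu)}$ with $1\leq k\leq n/3$, and let $W=D^\nu$. Then
$$\left|\frac{h(D)}{\dim W}-t_k\right|\leq3R_k.$$
\end{lemma}
\begin{proof}
Let $M$ be as in Lemma~\ref{lemma:chess}.
Work in the Grothendieck group modulo the irreducibles with $d<k$.
For $\alpha\vdash k$, Pieri's rule gives $[\Ind(S^\alpha\boxtimes1)]=[S^{(n-k,\alpha)}]$.
James's row removal theorem~\cite{J81} says that $[S^{(n-k,\alpha)}:D^{(n-k,\kappa)}]=[S^\alpha:D^\kappa]$ for $p$-regular $\kappa\vdash k$.
Since Specht modules span the Grothendieck group of $FS_k$, we get $[M]=[D]$.
Thus $D$ occurs once in $M$, and the other composition factors occur in $T_{k-1}$.
The latter are killed by $I_k$, because a $(k-1)$-tuple cannot meet $k$ disjoint edges.
The elements \eqref{eq:cube} show that $I_kM\neq0$, so $I_kD\neq 0$.

Let $M_0=\{v\in M:I_kv=0\}$.
No non-zero submodule or quotient of $(I_kM+M_0)/M_0$ is killed by $I_k$, so this module is $D$.
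Since $M$ is self-dual, $M_0$ is dual to $M/I_kM$.
Lemma~\ref{lemma:chess}, applied to $\theta$ and $\theta^{-1}$, gives
$$0\leq h(M)-h(D)\leq2R_k\dim W.$$
Both $h(M)/\dim W$ and $t_k$ lie between the number of full orbits in $\FF_k$ and $o_k$.
By \eqref{eq:full} they differ by at most $R_k$.
\end{proof}

\begin{lemma}
\label{lemma:orbits}
For each $\eta\in(0,1)$ there are $\eps\in(0,1/3)$, $k_0$ and $K_0$ such that $R_k\leq\eta t_k+K_0$ for $1\leq k\leq\eps n$, and $R_k\leq\eta t_k$ for $k_0\leq k\leq\eps n$.
\end{lemma}
\begin{proof}
By \eqref{eq:full} and induction, $o_l\leq\sum_{i=0}^l2^it_{l-i}$.
Hence $R_k\leq2\sum_{i=1}^k4^it_{k-i}$.

Let $\phi_l(g)$ count the members of $\FF_l$ fixed pointwise by $g$.
Then $t_l$ is the average of $\phi_l$ over $\langle w\rangle$.
Fix an integer $\Lambda\geq32/\eta$, and let $1\leq l\leq k$.
If $g$ has $f$ fixed points, then $l\phi_l(g)\geq(f-l+1)\phi_{l-1}(g)$.
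So $\phi_{l-1}(g)\leq\phi_l(g)/\Lambda$ when $f\geq2\Lambda k$, while $\phi_{l-1}(g)\leq\binom{2\Lambda k}k\leq(6\Lambda)^k$ otherwise.

Put $\kappa=(6\Lambda)^k$ if some union $Y_0$ of cycles of $w$ with $|Y_0|<2\Lambda k$ belongs to $\FF$, and $\kappa=0$ if not.
Then $t_{l-1}\leq t_l/\Lambda+\kappa$.
It follows that $t_{k-i}\leq\Lambda^{-i}t_k+2\kappa$, and so
$$R_k\leq\frac\eta2\,t_k+6\cdot4^k\kappa.$$
It now suffices to prove that $t_k\geq(50\Lambda)^k$ when $Y_0$ exists and $k$ is large.

Set $\Gamma=(200\Lambda)^2$ and $\eps=1/\Gamma$.
A union of cycles with $x$ points involves at most $\sqrt{2x}$ distinct lengths.
Thus $Y_0$ has a subset $A_0\in\FF$ of size $j\leq2\sqrt{\Lambda k}$.
Add cycles to $Y_0$, one at a time, until the union $Y$ first has size $y\geq\Gamma k$.
For large $k$ we have $m_Y\leq y(\Gamma k)^{\sqrt{2\Gamma k}}\leq2^ky$ and $j+1\leq k/2$.
Counting the sets between $A_0$ and $Y$ gives
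\[
t_k\geq\frac1{m_Y}\binom{y-j}{k-j}\geq\frac{(y/k)^{k-j-1}}{k2^k}\geq\frac{\Gamma^{k/2}}{4^k}=(50\Lambda)^k.\qedhere
\]
\end{proof}

\subsection*{Modules of large level}
\begin{definition}[Deep module]
Let $0<\eps\leq1$.
An $FS_n$-module $V$ is \emph{$\eps$-deep} if $I_jV=V$ and $I_j(V\otimes\sgn)=V\otimes\sgn$ for some $j\geq\eps n$.
\end{definition}

Discarding the edges that meet a set $Y$ proves the following.
\begin{itemize}
\item[$(*)$] If $V$ is $\eps$-deep, $|Y|\leq\eps n/2$, and $e\in FS_Y$ is an idempotent, then $eV$ is an $\eps/2$-deep module for $S_{[n]\setminus Y}$.
\end{itemize}

\begin{lemma}
\label{lemma:deep}
An irreducible module of level at least $\eps n$ is $\eps/3$-deep.
\end{lemma}
\begin{proof}
We show by induction on $j\geq1$ that $I_jD\neq0$ if $D$ is irreducible and $d(D)>r(j-1)$.
Since $D$ is non-trivial, $f_{[r]}D\neq0$.
Choose an irreducible $S_r\times S_{n-r}$-submodule $D_1\boxtimes D_2$ of $f_{[r]}D$.
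Then $D$ is a quotient of $\Ind(D_1\boxtimes D_2)$, all of whose composition factors occur in $T_{r+d(D_2)}$.
So $d(D_2)\geq d(D)-r$, and for $j>1$ the induction hypothesis applies to $D_2$.
\end{proof}

\begin{lemma}
\label{lemma:density}
For each $\eps$ there is $c>0$ such that $\dim f_EV\geq c\dim V$ for every $\eps$-deep module $V$ and every edge $E$.
\end{lemma}
\begin{proof}
Let $V\neq0$ and $\delta=\dim f_EV/\dim V$.
Since $V=\sum_Ef_EV$, we have $\delta\geq n^{-3}$, so we may assume that $n$ is large.
Fix a multiple $N$ of $4$ with $N\geq300^3/\eps$.
Put $t=\lfloor n/6\rfloor$ and $b=\lfloor t/(12N)\rfloor$.
Call a matching with $i$ edges \emph{crowded} if $1\leq i\leq b$ and it lies in $[Ni]$.
Let $X$ be the sum of the spaces $f_\MM V$ with $\MM$ crowded.

\subsubsection*{Step 1: $X$ is large}
Split $[n]$ into $300$ nearly equal parts.
A union of three parts has at most $n/100+3\leq Nb$ points.
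A matching with at least $\eps n$ edges has at least $\eps n/300^3\geq b$ edges in one such union.
So $V$ is a sum of at most $300^3$ translates of $X$, and $\dim V\leq300^3\dim X$.

\subsubsection*{Step 2: few matchings are needed to span $X$}
The \emph{top} of an edge is its largest point.
Call a crowded matching \emph{minimal} if it has $i\geq2$ edges and no proper subset of it is crowded.
Its tops $a_1<\dotsb<a_i$ then satisfy $a_l>Nl$ for $l<i$, and hence $a_l>Nl/2$ for all $l$.
Select one minimal matching for each set of tops that occurs, and select all crowded matchings with one edge.
We claim that the spaces $f_\MM V$ with $\MM$ selected span $X$.

Let $E\in\MM$, and let $Z$ be a set of $r-1$ points not covered by $\MM$.
The group generated by $r$-cycles on the sets $Z\cup\{a\}$, $a\in E$, contains the $r$-cycles on $E$. Therefore
$$f_\MM V\subset\sum_{a\in E}f_{Z\cup\{a\}}f_{\MM\setminus\{E\}}V.$$
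If $Z$ lies below the top of $E$, one matching on the right has the same tops as $\MM$, and the others have a smaller sum of tops.
Call the passage to the former a \emph{move}; moves are reversible.
By induction on the number of edges and then on the sum of tops, it suffices to connect any two minimal matchings with the same tops by moves.

For $l=i,i-1,\dotsc,1$ in turn, move the lower points of the $l$th edge into the interval $(Nl/4,Nl/2]$.
There is room, since the edges of index at least $2l$ already lie above this interval and the others cover at most $6l$ points.
Next list the points that are not tops in increasing order, and cut the list into blocks of size $r-1$.
The $l$th block lies in $[rl]$.
For $l=1,\dotsc,i$ in turn, this block is uncovered, and we move the lower points of the $l$th edge to it.
The result depends only on the tops, which proves the claim.

\subsubsection*{Step 3: counting dimensions}
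Fix $t$ disjoint edges outside $[Nb]$, and decompose $V$ into joint eigenspaces of their idempotents $f_E$.
Let $V'$ be the sum of those on which more than $b$ of the idempotents are non-zero, and $V''$ the sum of the rest.
By Markov's inequality, $\dim V'\leq12N\delta\dim V$.

Let $\MM$ be crowded with $i$ edges.
Choose a joint eigenspace of all $t+i$ idempotents with probability proportional to its dimension, and let $x$ be the number of them that are non-zero on it.
The mean of $x$ is $(t+i)\delta$, and the distribution is invariant under permutations of the edges. Hence
$$\frac{\dim f_\MM V''}{\dim V}\leq\mathbf E\left[\Big(\frac x{t+i}\Big)^i\mathbf 1_{x\leq2b}\right]\leq(6N)^{1-i}\delta.$$
We selected at most $N^3$ matchings with one edge, and at most $\binom{Ni}i\leq(3N)^i$ with $i\geq2$ edges.
Since $f_\MM V'\subset V'$, summing gives $\dim X\leq(12N+N^3+3N)\delta\dim V$.
With Step~1, this bounds $\delta$ from below.
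\end{proof}

Let $\zeta$ be a primitive $r$th root of unity.
A \emph{pattern} is a product of idempotents $e(\tau,\xi)$ on disjoint edges, in which each \emph{value} $\xi$ is $\zeta$ or $\zeta^2$.
For $r=2$ the two values are interchanged by twisting with $\sgn$, and for $r=3$ by conjugating with a transposition.
So Lemma~\ref{lemma:density} and $(*)$ give $\delta=\delta(\eps)\in(0,1)$ such that
\begin{equation}
\label{eq:pattern}
\dim PeV\geq\delta^i\dim eV
\end{equation}
whenever $V$ is $\eps$-deep, $e\in FS_Y$ is an idempotent, $P$ is a pattern with $i$ edges disjoint from $Y$, and $|Y|+ri\leq\eps n/2$.

An element that normalizes an abelian subgroup permutes its weight spaces; this is the basis of Higman's lemma (see \cite{Z}).
A long cycle need not normalize a useful subgroup.
We replace the subgroup by the algebra generated by the translates of one pattern, which plays the part of a marker in ergodic theory.

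\begin{lemma}
\label{lemma:marker}
There are an absolute constant $L\geq3$ and a pattern $P$ on $\{0,\dotsc,L-1\}$ with the following property.
Let $\ell\geq 6L$, and let $P_i$ be the translate of $P$ by $i$ in $\ZZ/\ell$.
Then every product of the $P_i$ in which two consecutive indices both occur is zero.
\end{lemma}
\begin{proof}
Let $L=3B$, with $B$ a large multiple of $13$.
On each edge in $\ZZ$ use the $r$-cycle given by the increasing order.
We first find $P$ such that, for each $1\leq s\leq2B$, it has an edge $E\subset[0,2B)$ of value $\zeta$ whose translate $E+s\subset[B,3B)$ is an edge of value $\zeta^2$.

Cut $[0,L)$ into cells of length $13$, and choose a pattern in each cell uniformly and independently at random.
Fix $s$.
The two inclusions confine $E$ to an interval of length at least $B$.
Try $E=\{x,x+q,\dotsc,x+(r-1)q\}$, with $q=3$ if $s\leq2$ and $q=1$ otherwise, so that $E$ and $E+s$ are disjoint.
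For some residue of $x$ modulo $13$, each of $E$ and $E+s$ lies within a cell.
This gives at least $B/13-2$ candidates.
Each shares a cell with at most two others, so a third of them involve disjoint sets of cells.
These succeed independently, each with probability bounded below by an absolute constant.
The probability of failure for $s$ is thus exponentially small in $B$, and a union bound produces $P$.

Call two elements of $\ZZ/\ell$ \emph{close} if their distance lies in $[1,2B]$.
In a product containing two close indices, take a shortest segment whose first and last indices are close.
After translation these are $0$ and $s$, in some order, with $1\leq s\leq2B$.
By minimality, every index in between is at distance more than $2B$ from both.
Let $E$ be as above.
If the support of $P_i$ meets $E+s$, then $i$ has a representative in $(-2B,s+2B)$.
So the factors in between commute with the $r$-cycle on $E+s$.
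But $P_0$ and $P_s$ assign different values to this cycle, and the segment is zero.
\end{proof}

Let $|g|$ be the number of points moved by $g$.
An element $g\in\langle w\rangle$ with $|g|=x$ is determined by at most $\sqrt{2x}$ pairs, each consisting of a cycle length of $w$ and a rotation.
There are therefore at most $(x^2+1)^{\sqrt{2x}}$ such elements.
For fixed $c>0$ it follows that, uniformly in $n$ and $w$,
\begin{equation}
\label{eq:sum}
\sum_{g\in\langle w\rangle,\ |g|\geq s}\exp(-c|g|)\quad\text{is bounded, and tends to $0$ as $s\to\infty$.}
\end{equation}

\begin{lemma}
\label{lemma:free}
Let $V$ be $\eps$-deep and $\eta>0$.
There are $K_1=K_1(\eps)$ and $s=s(\eps,\eta)$ such that:
\begin{enumerate}
\item $h(V)\leq K_1\dim V/m$;
\item if $w$ is $p$-regular and $|g|\geq s$ for all $1\neq g\in\langle w\rangle$, then $h(V)=(1\pm\eta)\dim V/m$.
\end{enumerate}
\end{lemma}
\begin{proof}
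Identify each cycle of $w$ of length $\ell\geq6L$ with $\ZZ/\ell$, and place the patterns $P_i$ on it.
Group the shorter cycles into \emph{bundles} of $r$ cycles of equal length, leaving out at most $72L^2$ points.
In each bundle choose an $r$-cycle $\tau$ with one point in each of its cycles.
The distinct conjugates of $\tau$ under $\langle w\rangle$ are disjoint.
Let $\mathcal A\subset FS_n$ be the algebra generated by all these patterns and conjugates.
It is normalized by $w$.

Let $X$ run through the factors of a composition series of $V$ over the algebra $\sum_i\mathcal Aw^i$.
By Clifford's argument, $X$ is semisimple over $\mathcal A$, and $\langle w\rangle$ permutes its isotypic components transitively.
Let $H_X$ be their common stabilizer, so that $X$ is induced from $H_X$ as a $\langle w\rangle$-module.
Let $N(g)$ be the total dimension of the factors with $g\in H_X$.
We claim that
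\begin{equation}
\label{eq:N}
N(g)\leq K_2\exp(-c|g|)\dim V,
\end{equation}
where $K_2$ and $c>0$ depend only on $\eps$.

Call a pattern $Q\in\mathcal A$ a \emph{test} for $g$ if $Q\mathcal AQ'=0$ for some conjugate $Q'$ of $Q$ under $\langle g\rangle$.
A test kills every $X$ with $g\in H_X$.
Indeed, suppose $QS\neq0$ for an irreducible $\mathcal A$-submodule $S$ of $X$.
As $g$ fixes the isomorphism class of $S$, we have $Q'S\neq0$, and so $Q\mathcal AQ'S=QS\neq0$, a contradiction.

A bundle moved by $g$ carries the test $e(\tau,\zeta)e(g\tau g^{-1},\zeta^2)$, since $\tau$ and its conjugates are central in $\mathcal A$.
On a long cycle moved by $g$, some power of $g$ is a translation by $t\in[\ell/3,\ell/2]$.
By Lemma~\ref{lemma:marker}, the patterns
$$P_{iL}P_{iL+t+1},\qquad 0\leq i<\lfloor\ell/(3L)\rfloor,$$
are tests, and their supports are disjoint.
Altogether there are at least $(|g|-72L^2)/(18L)$ tests with disjoint supports, each on at most $2L$ points.
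Keep as many as possible, up to $\eps n/(4L)$, and call them $Q_1,\dotsc,Q_a$.
Then $a\geq\eps|g|/(18L)-4L$.
Repeated use of \eqref{eq:pattern} gives
$$N(g)\leq\dim(1-Q_1)\dotsm(1-Q_a)V\leq(1-\delta^L)^a\dim V,$$
which is \eqref{eq:N}.

Since $h(X)\leq|H_X|\dim X/m$, we have $mh(V)\leq\dim V+\sum_{g\neq1}N(g)$.
If $w$ is $p$-regular, the factors with $H_X=1$ give $mh(V)\geq\dim V-\sum_{g\neq1}N(g)$.
Now apply \eqref{eq:N} and \eqref{eq:sum}.
\end{proof}

It remains to treat permutations of bounded support.
For $p=2$ we need some facts about the basic spin module \cite{W,B}.
Every composition factor of the restriction of $D^{\beta_n}$ to $S_\ell$ is $D^{\beta_\ell}$.
For odd $\ell$, the Brauer character of $D^{\beta_\ell}$ is $\pm2^{(b-1)/2}$ on an element with $b$ cycles.
For $\ell=5$, its values on the identity, a $3$-cycle and a $5$-cycle are $4$, $-2$ and $-1$.
So for $q\in\{3,5\}$, the eigenvalues of a $q$-cycle on $D^{\beta_n}$ are the non-trivial $q$th roots of unity.

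For odd $\ell\geq7$, all $\ell$th roots of unity are eigenvalues of an $\ell$-cycle on $D^{\beta_\ell}$.
This is because $2^{(\ell-1)/2}$ exceeds the sum of the absolute values of the character on the non-trivial powers.
For $\ell=7$ and $9$ the inequality reads $8>6$ and $16>10$.
For $\ell\geq11$ it follows from $2^{\ell/3}>\ell-1$, as each such power has at most $\ell/3$ cycles.

\begin{lemma}
\label{lemma:spin}
Let $p=2$ and $n\geq9$, and let $u$ have cycle type $(5,3,1^{n-8})$.
Then $(D^\lambda)^u=0$ exactly when $\lambda\in\{\beta_n,\gamma_n\}$.
A $3$-cycle, and likewise a $5$-cycle, has no non-zero invariant vector in $D^\lambda$ exactly when $\lambda=\beta_n$.
\end{lemma}
\begin{proof}
We first show that $(D^\lambda)^u=0$ implies $\lambda\in\{\beta_n,\gamma_n\}$.
For $n=9$, the other six $2$-regular partitions appear below.
The second column comes from the decomposition matrix in \cite{J78}, and the third from the Murnaghan--Nakayama rule.
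$$\begin{array}{c|c|c|c}
\lambda&\text{Brauer character}&\text{values at }1,u^5,u^3,u&\dim(D^\lambda)^u\\\hline
(9)&\chi^{(9)}&1,1,1,1&1\\
(8,1)&\chi^{(8,1)}&8,5,3,0&2\\
(7,2)&\chi^{(7,2)}-\chi^{(9)}&26,8,1,-2&2\\
(6,3)&\chi^{(6,3)}&48,6,-2,1&4\\
(6,2,1)&\chi^{(6,2,1)}-\chi^{(7,2)}&78,6,-2,1&6\\
(4,3,2)&\chi^{(4,3,2)}-\chi^{(8,1)}&160,-20,0,0&8
\end{array}$$

For $n\geq10$ we use the following case of Kleshchev's branching rule \cite[Section~11.2]{K}.
Suppose $\lambda_1-\lambda_2,\dotsc,\lambda_{i-1}-\lambda_i$ are all odd, and removing a cell from row $i$ leaves a $2$-regular partition $\nu$.
Then the cell is normal, and $D^\nu$ is a composition factor of the restriction of $D^\lambda$.
This applies to the first row from which a cell can be removed leaving a $2$-regular partition.
So by induction, $\lambda$ arises by adding a cell to $\beta_{n-1}$ or $\gamma_{n-1}$.
Apart from $\beta_n$ and $\gamma_n$, the possibilities are
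$$(a+2,a-1),\quad(a+1,a,2),\quad(a+2,a-1,1),\quad(a+1,a-1,2),$$
with $a\geq4$.
Remove a cell from the second row in the first three cases, and from the first row in the last.
This gives a composition factor other than $D^{\beta_{n-1}}$ and $D^{\gamma_{n-1}}$, so $(D^\lambda)^u\neq0$.

Now consider $D^{\beta_n}\otimes T_1$.
The eigenvalues of $u$ have order $15$ on the first factor, and order $1$, $3$ or $5$ on the second.
So $u$ has no non-zero invariant vector, and the only possible composition factors are $D^{\beta_n}$ and $D^{\gamma_n}$.
But $3$-cycles and $5$-cycles have invariant vectors in this module and not in $D^{\beta_n}$.
Hence $D^{\gamma_n}$ occurs, and has the stated properties.
\end{proof}

\begin{lemma}
\label{lemma:short}
Given $\eps$ and $s$, there is $c>0$ such that the following holds for large $n$.
If $V$ is $\eps$-deep, $w$ is $p$-regular and $|w|\leq s$, then $h(V)\geq c\dim V^U$.
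\end{lemma}
\begin{proof}
First let $w$ be the cycle $a\mapsto a+1$ on $\ZZ/\ell$, with $\ell\geq2$ and $U=1$.
Put $N=4\ell+9$.
We find a pattern $P\in FS_N$ such that $h(X)>0$ for every $FS_N$-module $X$ with $PX\neq0$.
Summing over the composition factors of the restriction of $V$ to $S_N$ then gives $h(V)\geq\dim PV/N!$, and \eqref{eq:pattern} applies.
Let $\pi=\ell^{-1}\sum_i\theta^{-i}w^i$ be the projection onto the $\theta$-eigenspace.

\subsubsection*{Case 1: $\ell$ is even}
Here $r=2$. For $\ell=2$ take $P=\pi$.
Otherwise choose $j\in\{1,2\}$ with $(-1)^j=\theta^{\ell/2}$.
If $j<\ell/2$, give the value $-1$ to $j$ consecutive edges $\{a,a+\ell/2\}$, and $1$ to the rest.
Then $Pw^iP=0$ unless $\ell/2$ divides $i$, and $P\pi P=(2/\ell)P$, as required.

This leaves $\ell=4$ and $\theta=\pm1$.
Take $P$ with two edges of opposite values.
Then the restriction of $X$ to $S_6$ has a composition factor $D$ with $\dim D>1$.
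If $p\neq5$, then $w$ cyclically permutes the four non-trivial eigenspaces of a suitable $5$-cycle on $D$, so $h(D)>0$.
If $p=5$, either $D$ lifts to characteristic zero, or its Brauer character is $\chi^{(4,2)}-1$ up to a sign twist~\cite{J78}.
This character has values $8,0,-2$ at $1,w^2,w$, so both $1$ and $-1$ are eigenvalues.

\subsubsection*{Case 2: $\ell=2j+1$}
Let $a,b$ be points and $Z,Z'$ be $(r-1)$-tuples, with all $2r$ entries distinct. In $FS_{2r}$ put
$$x_0=e((a\,Z),\zeta)\,e((b\,Z'),1),\qquad y_0=e((b\,Z),1)\,e((a\,Z'),\zeta).$$
We claim that $x_0y_0D\neq0$ for every irreducible $D$ with $x_0D\neq0$.
On the natural permutation module, the image of $y_0$ is spanned by a $\zeta$-eigenvector of $(a\,Z')$, which $x_0$ does not kill.
Since $x_0$ and $y_0$ kill the trivial module, the claim holds for $D^{(2r-1,1)}$.
For $r=2$ the only other possibility is the sign twist of this module, and the twist is undone by interchanging $(a,Z)$ with $(b,Z')$.

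For $r=3$, the element $x_0$ kills $D^{(6)}$ and $D^{\beta_6}$, which leaves $D^{(3,2,1)}=S^{(3,2,1)}$.
The character $\chi^{(3,2,1)}$ is odd exactly on $5$-cycles.
With $Z=(1,2)$ and $Z'=(3,4)$, the trace of $x_0y_0$ is therefore the sum of $\zeta^{-i_1-i_4}$ over those exponents modulo $3$ for which
$$(a\,1\,2)^{i_1}(b\,3\,4)^{i_2}(b\,1\,2)^{i_3}(a\,3\,4)^{i_4}$$
is a $5$-cycle.
Conjugation by $(1\,2)$ and $(3\,4)$ groups these exponents in fours.
A group contributes $(\zeta^{i_1}+\zeta^{-i_1})(\zeta^{i_4}+\zeta^{-i_4})$, so the trace is the number of solutions with $i_1=i_4=1$.
Such a product, composed from right to left, moves $a$, $1$ and $4$.
It fixes $b$ exactly when $i_2=i_3=0$, fixes $2$ exactly when $i_3=2$, and fixes $3$ exactly when $i_2=2$.
Being even, it is a $5$-cycle exactly when it has one fixed point, and this happens five times.
So the trace is non-zero, and the claim is proved.

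For each non-zero $a\in\ZZ/\ell$ choose a tuple $Z_a$ of $r-1$ new points.
Set $\xi_a=\zeta$ and $\xi_{-a}=1$ for $1\leq a\leq j$, and put
$$x=\prod_{a\neq0}e((a\ Z_a),\xi_a),\qquad y=\prod_{a\neq0}e((-a\ Z_a),\xi_{-a}).$$
For $a\neq0$, the element $w^{2a}yw^{-2a}$ has the factor $e((a\ Z_a),\xi_{-a})$, so $xw^{2a}y=0$.
Hence $x\pi y=xy/\ell$.
Moreover $xy$ is a product of $j$ disjoint copies of $x_0y_0$.
Applying the claim to a composition factor for $(S_{2r})^j$, we see that $xX\neq0$ implies $h(X)>0$.
For $p\neq2$ we may therefore take $P=x$.

For $p=2$, let $P$ have $j$ edges, all of value $\zeta$.
Suppose $PX\neq0$ but $xX=0$.
Multiply $PX$ by as many idempotents $e(\tau,1)$ on new disjoint edges as is possible without obtaining zero.
Fewer than $j$ are used.
The result is a module for the symmetric group on at least $\ell+9$ remaining points, in which a $3$-cycle has no non-zero invariant vector.
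By Lemma~\ref{lemma:spin} its composition factors are basic spin modules.
Since $U=1$, we do not have both $\ell\in\{3,5\}$ and $\theta=1$.
So $\theta$ is an eigenvalue of an $\ell$-cycle, and $h(X)>0$.

\subsubsection*{General $w$}
Let $w_i$ be the non-trivial cycles of $w$, of lengths $\ell_i$.
Write $\theta=\prod\theta_i$ with $\theta_i^{\ell_i}=1$.
When $p=2$, we arrange that a cycle $w_i$ of length $q\in\{3,5\}$ has $\theta_i=1$ exactly when $w_i\in U$.
If it is the only cycle of length divisible by $q$, this is automatic.
If some length is a proper multiple of $q$, give all $q$-cycles non-trivial values and compensate on that cycle.
Otherwise there are $b\geq2$ cycles of length $q$, and every $q$th root of unity is a product of $b$ non-trivial ones.

Start with $V^U$, and pass successively to the $\theta_i$-eigenspace of each $w_i\notin U$.
By $(*)$ and the case of a single cycle, each step retains a proportion of the dimension that is bounded below in terms of $\eps$ and $s$.
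The final space lies in $V(w,\theta)$.
\end{proof}

\subsection*{Completion of the proofs}
For an integer $s$, let $\Omega_s$ be the union of those cycles of $w$ whose length $\ell$ is such that all the $\ell$-cycles together cover fewer than $s$ points.
Then $|\Omega_s|<s^2$.

\begin{proof}[Proof of Theorem~\ref{theorem:asymptotic}]
In (1), we may assume that $k\geq1$ and, after a sign twist, that $V=D^{(n-k,\nu)}$.
Apply Lemma~\ref{lemma:orbits} with a small $\eta'$.
If $k<k_0$, then $\binom nk\geq t_k\geq s/k_0!$, which exceeds $K_0/\eta'$ for large $s$.
So for every $k\leq\eps n$, Lemma~\ref{lemma:compare}, applied to $(w,\theta)$ and to $(1,1)$, gives
\begin{equation}
\label{eq:small}
h(V)=(1\pm6\eta')\,t_k\dim D^\nu,\qquad\dim V=(1\pm6\eta')\binom nk\dim D^\nu.
\end{equation}
Dividing proves (1).

In (2) we may assume that $n$ is large, since otherwise $a=1$ will do.
By Lemma~\ref{lemma:deep}, $V$ is $\eps/3$-deep.
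Take $s'=s(\eps/6,\eta)$ from Lemma~\ref{lemma:free}.
Write $w=w_0w_1$, with $w_0$ supported on $\Omega_{s'}$ and $w_1$ on its complement, and let $a$ be the order of $w_1$.
Then $w^a=w_0^a$, and every non-trivial power of $w_1$ moves at least $s'$ points.
By $(*)$, Lemma~\ref{lemma:free} applies to $w_1$ on each eigenspace of $w_0$. Thus
\[
h(V)=\frac{1\pm\eta}a\sum_{\alpha^a=\theta^a}\dim V(w_0,\alpha)=\frac{1\pm\eta}a\dim V(w^a,\theta^a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We write $\asymp$ for equality up to absolute constant factors.
Since $0\neq V(w,\theta)\subset V^U$ and $V$ is a composition factor of $T$, all four dimensions in the statement lie between $1$ and $n!$.
So we may assume that $n$ is large.
The case $k=0$ is trivial.
Fix $\eps$, $k_0$ and $K_0$ as in Lemma~\ref{lemma:orbits} for $\eta'=1/20$.

\subsubsection*{Case 1: $1\leq k\leq\eps n$}
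After a sign twist, $V=D^{(n-k,\nu)}$.
The second estimate in \eqref{eq:small} holds because $\binom nk\geq n$.
The first holds unless $k<k_0$ and $t_k<K_0/\eta'$.
In that event $h(V)$, $k!\,t_k$ and $\dim D^\nu$ are bounded positive integers.
So in all cases $h(V)/\dim V\asymp h(T)/\dim T$.
Applying this to a generator of $U$ and the eigenvalue $1$ gives $\dim V^U\asymp\dim V$, since $|U|\leq15$.

\subsubsection*{Case 2: $k\geq\eps n$}
Assuming only that $\theta^m=1$, we show that
\begin{equation}
\label{eq:large}
h(V)\asymp\frac{\dim V^U}m,\qquad h(T)\asymp\frac{\dim T}m.
\end{equation}
On $V^U$, the permutation $w$ acts as its restriction to the points fixed by $U$, which has order at least $m/15$.
So the upper bound for $h(V)$ follows from Lemma~\ref{lemma:deep}, $(*)$ and Lemma~\ref{lemma:free}(1).

For the lower bound, write $w=w'w''$ as the product of its $p$-regular part and its $p$-part.
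Then $V(w,\theta)$ is the fixed space of $w''$ on $V(w',\theta)$.
The Jordan blocks of $w''$ are no larger than its order, and $U(w',\theta)=U(w,\theta)$.
We may therefore assume that $w$ is $p$-regular.
Apply Theorem~\ref{theorem:asymptotic}(2) with $\eta=1/2$, and then Lemma~\ref{lemma:short} to $(w^a,\theta^a)$.
Since $U(w^a,\theta^a)\subset U(w,\theta)$ and $a\leq m$, the bound follows.

Let $A$ be a random $k$-subset of $[n]$. By \eqref{eq:tuples},
$$\Pr(m_A=m)\leq\frac{m\,h(T)}{\dim T}\leq\sum_{g\in\langle w\rangle}\Pr(g\text{ fixes $A$ pointwise})\leq\sum_{g\in\langle w\rangle}(1-\eps)^{|g|}.$$
The right side is bounded by \eqref{eq:sum}.
Choose $s$ with $\sum_{\ell\geq1}(1-\eps/2)^{\max(s,\ell)}\leq1/2$.
With probability at least $(\eps/2)^{s^2}$ we have $A\supset\Omega_s$.
Given this, with probability at least $1/2$ the set $A$ meets a cycle of each length that occurs in $w$, and then $m_A=m$.
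This proves \eqref{eq:large}, and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:zero}]
Keep $\eps$ as above and take $\theta=1$.
If $k\geq\eps n$, then \eqref{eq:large} shows that $V^w=0$ exactly when $V^U=0$.
By Lemma~\ref{lemma:spin}, $V^U=0$ exactly in cases (6) and (7).

Let $k\leq\eps n$, and let $w$ have $b$ cycles.
It has at least $n-b+b(b-1)\geq n-1$ orbits on ordered pairs of distinct points.
When $w$ is odd and $k\geq3$, every pair extends to a $k$-tuple that meets an even cycle.
So $\dim T^w\geq n-1$ if $k\geq3$.
The same holds for $k=2$, unless $T$ is twisted and $w$ is odd.
In these cases \eqref{eq:small} gives $V^w\neq0$ for large $n$.

Level $0$ gives case (1).
On $D^{(n-1,1)}$ the eigenvalue $1$ has multiplicity $b-1-[p\mid n]$, where a bracket is $1$ if the condition holds and $0$ otherwise.
For $p\neq2$, the multiplicity of $-1$ is the number $e$ of even cycles.
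So level $1$ gives cases (2) and (3).

Finally, let $p\neq2$ and let $w$ be odd, so that $e$ is odd.
We need the multiplicity of $-1$ on $D^{(n-2,2)}$ and $D^{(n-2,1,1)}$.
Let $e_4$ count the parts of $\mu$ divisible by $4$, put $e_2=e-e_4$, and let
$$N=\sum_{i<j,\ \mu_i\mu_j\text{ even}}\gcd(\mu_i,\mu_j)+\sum_{\mu_i\text{ even}}(\mu_i/2-1).$$
Counting orbits on unordered pairs shows that $-1$ has multiplicity $N+e_4$ on the permutation module on pairs, and $N+e_2$ on $\bigwedge^2T_1$.
Subtracting $e$ gives its multiplicities on $S^{(n-2,2)}$ and $S^{(n-2,1,1)}$.
Besides $D^\lambda$ and trivial factors, these Specht modules contain only $D^{(n-1,1)}$, with multiplicities $[p\mid n-2]$ and $[p\mid n]$ respectively \cite[Section~24]{J78}.
The required multiplicities are therefore
$$N-e_2-[p\mid n-2]\,e\qquad\text{and}\qquad N-e_4-[p\mid n]\,e.$$

For $n>6$ we have $N>2e$, unless $e=1$ and the even part is $2$ or $4$.
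If the even part is $2$, the two numbers are $b-2-[p\mid n-2]$ and $b-1-[p\mid n]$.
If it is $4$, they are $b-[p\mid n-2]$ and $b-1-[p\mid n]$.
Since $b\geq2$ and $w$ is $p$-regular, they vanish exactly in cases (4) and (5).
\end{proof}

\end{document}
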